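\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xred}{X_{\mathrm{red}}}
\DeclareMathOperator{\codim}{codim}
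\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{On the strength of general tuples of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simultaneous strength of a tuple of forms is the least number of forms of which all its entries are combinations, with coefficients of positive degree. Allowing only linear forms gives the simultaneous slice rank. For a single form, the loci of strength at most $r$ and of slice rank at most $r$ have the same dimension: this was proved by Bik and Oneto in low degrees, and by Ballico, Bik, Oneto and Ventura in all degrees in characteristic zero. We prove it for tuples of any length and any degrees, in any characteristic. The tuples of bounded slice rank form the only component of maximal dimension, with the single exception of quartic surfaces. In particular, the two ranks agree for a general tuple. We also extend the result to forms on any integral complete intersection of dimension greater than $r$.
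\end{abstract}
\maketitle

\section{Introduction and main results}

Additive decompositions of the equations of a projective variety reflect the subvarieties that it contains. Let $\Bbbk$ be an algebraically closed field of any characteristic and let $\calS=\Bbbk[x_0,\ldots,x_n]$, with its standard grading. Fix degrees $\bd=(d_1,\ldots,d_c)$ with $d_1\geq\cdots\geq d_c\geq2$. For a graded ring $C$, we write $C_\bd:=C_{d_1}\oplus\cdots\oplus C_{d_c}$.

A \textit{simultaneous strength decomposition} of a tuple $(f_1,\ldots,f_c)\in\calS_\bd$ is a system of identities
\begin{equation}\label{eq:decomposition}
f_k=g_1h_{k,1}+\ldots+g_rh_{k,r},\qquad k=1,\ldots,c,
\end{equation}
in which each $g_i$ is a form of positive degree and each $h_{k,i}$ is zero or a form of positive degree $d_k-\deg g_i$. The least possible $r$ is the \textit{(simultaneous) strength} of the tuple. For $c=1$ this is, up to a shift by one, the invariant that Ananyan and Hochster introduced in their proof of Stillman's conjecture \cite{AH}. For $c\geq2$ it differs from the collective strength, which looks at one linear combination of the $f_k$ at a time.

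Requiring the $g_i$ to be linear gives the \textit{(simultaneous) slice rank}, considered by Bik and Oneto in \cite[Section~2]{BO}. It is the least codimension of a linear space on which all the $f_k$ vanish. For $\bd\neq(2)$, the theory of Fano schemes \cite{DM} shows that its general value, which is also its maximal value, is
\begin{equation}\label{eq:generalslice}
\min\left\{r\in\bbZ_{\geq0}\,\middle|\,r(n+1-r)\geq\sum_{k=1}^c\binom{n-r+d_k}{d_k}\right\}.
\end{equation}

We compare the two ranks through secant varieties. For $1\leq a<d_1$, let $X_a\subseteq\calS_\bd$ be the cone of tuples $(gh_1,\ldots,gh_c)$ with $\deg g=a$, where $h_k=0$ whenever $d_k\leq a$. Put $\Xred:=\bigcup_aX_a$. For a cone $X$, let $\sigma_r(X)$ be the closure of the set of sums of $r$ elements of $X$. Thus $\sigma_r(\Xred)$ and $\sigma_r(X_1)$ are the closures of the sets of tuples of strength and of slice rank at most $r$.

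For one form, Catalisano et al.\ conjectured that these two varieties have the same dimension, and proved this for $2r\leq n+1$ \cite[Section~7]{CGG}. Earlier results on complete intersections in general hypersurfaces are due to Szab\'o \cite{Sz} and to Carlini, Chiantini and Geramita \cite{CCG}. The main theorem of \cite{BO} is the conjecture in degrees at most $7$ and in degree $9$. Ballico, Bik, Oneto and Ventura then proved it in all degrees in characteristic zero \cite{BBOV}. Both papers also show that $\sigma_r(X_1)$ is the only component of maximal dimension, except for quartic surfaces with $r=2$.

Our main result extends this from one form to every tuple of forms. No new exception appears.

\begin{theorem}\label{thm:main}
For all $n,r\geq1$ and all $\bd$, we have $\dim\sigma_r(\Xred)=\dim\sigma_r(X_1)$. Unless $(n,\bd,r)=(3,(4),2)$, the variety $\sigma_r(X_1)$ is the only irreducible component of $\sigma_r(\Xred)$ of maximal dimension.
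\end{theorem}

\begin{corollary}\label{cor:main}
The strength of a general tuple in $\calS_\bd$ equals its slice rank. For $\bd\neq(2)$, the general and the maximal strength are both given by \eqref{eq:generalslice}.
\end{corollary}

Here is a geometric form of the corollary. The condition on the ideals holds automatically when no generator of $I_Y$ has one of the degrees $d_k$.

\begin{corollary}\label{cor:geometric}
Let $X\subseteq\bbP^n$ be a general complete intersection of multidegree $\bd$. Suppose that $X$ contains a complete intersection $Y\subseteq\bbP^n$ with $I_X\subseteq(x_0,\ldots,x_n)\,I_Y$. Then $X$ contains a linear space of dimension $\dim Y$.
\end{corollary}

The definitions above make sense when $\calS$ is replaced by the homogeneous coordinate ring $R$ of a projective variety. For $c=1$, strength in this generality was studied by Ballico and Ventura \cite{BV}. Our proof also works on complete intersections.

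\begin{theorem}\label{thm:ci}
Let $R$ be the coordinate ring of an integral complete intersection $W$ of dimension $n$ which is not a linear space. For all $\bd$ and all $1\leq r<n$, the variety $\sigma_r(X_1)\subseteq R_\bd$ is the only irreducible component of $\sigma_r(\Xred)$ of maximal dimension.
\end{theorem}

The statement can fail for $r=n$; see Remark~\ref{rmk:sharp}.

Theorem~\ref{thm:main} does not follow by treating the $f_k$ one at a time. For example, it shows that two general quintics on $\bbP^6$ have simultaneous strength $6$, while each of them has strength $5$. Our starting point is the parameter count of \cite{BBOV}, which compares the number of conditions imposed by the complete intersection $\{g_1=\ldots=g_r=0\}$ with the dimension of its family. For one form, exchanging factors reduces to the case $\deg g_i\leq d/2$, and there this count suffices. For tuples the factors cannot be exchanged, and the count can be negative (Example~\ref{ex:quintics}). We correct it using the syzygies that come from the maximal minors of the matrix $(h_{k,i})$. We then write the corrected count as a sum over lattice points. The origin contributes the count for slice decompositions, and the other points have positive total contribution. No computer calculation is needed.

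\subsection*{Structure of the paper}
Section~\ref{sec:slice} treats tuples of bounded slice rank, and Section~\ref{sec:strength} describes $\sigma_r(\Xred)$ as a union of joins. In Section~\ref{sec:count} we bound the codimension of each join from below. Section~\ref{sec:proof} deduces the main results from a numerical inequality, Lemma~\ref{lem:key}, which is proved in Section~\ref{sec:key}.

\section{The slice rank of a tuple}\label{sec:slice}

We prove both theorems together. From now on, $W\subseteq\bbP^N$ is an integral complete intersection of dimension $n$ whose equations have degrees at least $2$, and $R$ is its coordinate ring. We allow $W=\bbP^n$ and $R=\calS$. Unless stated otherwise, $1\leq r<n$.

Let $z_1,\ldots,z_r\in R_1$ be general and put $T:=R/(z_1,\ldots,z_r)$. By Bertini's theorem, $T$ is a domain. It is a complete intersection of Krull dimension at least $2$, with equations of the same degrees as those of $W$. We write
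\[
\theta_j:=\dim T_j,\qquad\nu:=\theta_1=N+1-r,\qquad\eps:=\sum_{k=1}^c\theta_{d_k}-r\nu,
\]
with $\theta_j=0$ for $j<0$. The number $\eps$ is the expected codimension of $\sigma_r(X_1)$. Note that $\nu=2$ exactly when $W=\bbP^n$ and $r=n-1$.

We use two standard facts about Hilbert functions. First, a graded quotient $C$ of a polynomial ring in $j$ variables satisfies
\begin{equation}\label{eq:growth}
d\dim C_d\leq(d+j-1)\dim C_{d-1}.
\end{equation}
To see this, pass to an initial ideal and count the pairs of a standard monomial $\mu$ of degree $d$ and a variable $x$, with multiplicity $\deg_x\mu$. A standard monomial of degree $d-1$ occurs as $\mu/x$ with total multiplicity at most $d-1+j$.

Second, write $P_e:=1+t+\ldots+t^{e-1}$ and $P_\infty:=1/(1-t)$. A complete intersection in $j$ variables, with equations of degrees at least $2$ and Krull dimension at least $\delta$, has Hilbert series
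\begin{equation}\label{eq:series}
\frac{P_{e_1}\cdots P_{e_{j-\delta}}}{(1-t)^\delta}\ \geq\ \frac{(1+t)^{j-\delta}}{(1-t)^\delta},
\end{equation}
for some $2\leq e_i\leq\infty$. The inequality is coefficientwise. In particular, the differences $\theta_j-\theta_{j-1}$ increase weakly, so that
\begin{equation}\label{eq:linear}
\theta_j>\theta_{j-1}\quad\text{and}\quad\theta_j\geq1+j(\nu-1)\qquad\text{for all }j\geq0.
\end{equation}

\begin{lemma}\label{lem:restriction}
Let $U\subseteq T_1$ be a subspace of codimension $\kappa\geq1$. Then
\[
\frac{\theta_d}{\nu}-\frac{\dim(T/(U))_d}{\kappa}\ \geq\
\begin{cases}
0&\text{if }d=2,\\
(\nu-\kappa)/2&\text{if }d=3,\\
\nu-\kappa&\text{if }d\geq4.
\end{cases}
\]
\end{lemma}
\begin{proof}
We may assume that $\kappa<\nu$. For $j=\nu,\nu-1,\ldots,\kappa$ we construct a complete intersection $T^{(j)}$ in $j$ variables, of positive Krull dimension and with equations of degrees at least $2$, that surjects onto $T/(U)$. Take $T^{(\nu)}=T$ and $T^{(\nu-1)}=T/(u)$ for some nonzero $u\in U$; this is a complete intersection because $T$ is a domain.

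Suppose that $T^{(j)}$ is given, with $\kappa<j<\nu$, and let $u'$ be a nonzero linear form in the kernel of $T^{(j)}\to T/(U)$. If $T^{(j)}$ is a polynomial ring, take $T^{(j-1)}=T^{(j)}/(u')$. Otherwise let $e_1\leq\cdots\leq e_p$ be the degrees of its equations. Modulo $u'$, the first $i$ equations generate an ideal of height at least $i-1$. Hence the ideal of $T^{(j)}/(u')$ contains a regular sequence of degrees $e_2,\ldots,e_p$, and we use this sequence to define $T^{(j-1)}$.

Put $\eta_j(d):=\dim T^{(j)}_d$. Comparing Hilbert series gives $\eta_j(d)\geq\eta_{j-1}(d)+\eta_{j-1}(d-1)$, and for $j=\nu$ we may add $\theta_{d-2}$ to the right-hand side. By \eqref{eq:growth} and \eqref{eq:series},
\[
\frac{\eta_j(d)}{j}-\frac{\eta_{j-1}(d)}{j-1}
\geq\frac1j\left(\eta_{j-1}(d-1)-\frac{\eta_{j-1}(d)}{j-1}\right)
\geq\frac{(d-1)(j-2)}{d\,j(j-1)}\sum_{i<d}\binom{j-2}{i}=:\iota_j.
\]
Summing over $j$, the left-hand side in the lemma is at least $\theta_{d-2}/\nu+\iota_{\kappa+1}+\ldots+\iota_\nu$. This settles $d=2$.

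For $d=3$ we have $\iota_2=0$, $\iota_3=\frac29$, $\iota_4=\frac49$, and $\iota_j\geq(j-2)^2/(3j)>\frac12$ for $j\geq5$. The total amount by which the $\iota_j$ fall short of $\frac12$ is at most $\frac56$, and $\theta_1/\nu=1$.

For $d\geq4$ we have $\iota_3\geq\frac14$, $\iota_4\geq\frac12$ and $\iota_5\geq\frac9{10}$. For $j\geq6$ the sum of binomials is at least $\binom{j-1}{3}+j-1\geq3(j-1)$, so $\iota_j>1$. If $\kappa\geq2$, the total amount by which the $\iota_j$ fall short of $1$ is at most $\frac{27}{20}$, and $\theta_{d-2}/\nu\geq\frac32$ by \eqref{eq:linear}. If $\kappa=1$, then $\dim(T/(U))_d\leq1$ and it suffices to show that $\theta_4\geq\nu^2$. With $p=\nu-2$, inequality \eqref{eq:series} gives $\theta_4\geq5+4p+3\binom p2=\nu^2+(p-1)(p-2)/2\geq\nu^2$.
\end{proof}

For $W=\bbP^n$ the next statement is classical; see \cite{HL} for one form and \cite{DM,BCFS} for tuples. The proof is the usual incidence argument for Fano schemes.

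\begin{proposition}\label{prop:slice}
Suppose that $d_1\geq4$ or $d_1=d_2=3$. Then $\codim\sigma_r(X_1)\leq\max(0,\eps)$.
\end{proposition}
\begin{proof}
The variety $\sigma_r(X_1)$ is the closure of the image of $(g_i,\bh_i)_i\mapsto\sum_ig_i\bh_i$, where $g_i\in R_1$ and $\bh_i\in\bigoplus_kR_{d_k-1}$. In any characteristic, its dimension is at least the rank of the differential at any point. At a point with $g_i=z_i$, the cokernel of the differential is the cokernel of
\[
T_1^{\,r}\to T_\bd,\qquad(u_1,\ldots,u_r)\mapsto\sum_iu_i\bh_i,
\]
where now $\bh_i\in H:=\bigoplus_kT_{d_k-1}$.

For $\varphi\in T_\bd^*$, let $\kappa$ be the rank of the bilinear form $(u,\bh)\mapsto\varphi(u\bh)$ on $T_1\times H$. Then $\varphi$ factors through $(T/(U))_\bd$, where $U\subseteq T_1$ is the left kernel, of codimension $\kappa$. By Lemma~\ref{lem:restriction}, the functionals of rank $\kappa$ form a set of dimension at most
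\[
\kappa(\nu-\kappa)+\max_U\dim(T/(U))_\bd\leq\frac\kappa\nu\sum_k\theta_{d_k}.
\]
Such a functional vanishes on the image of our map exactly when $(\bh_1,\ldots,\bh_r)$ lies in a certain subspace of $H^r$ of codimension $r\kappa$. So the set of pairs $((\bh_i)_i,\varphi)$ with this property has dimension at most $\dim H^r+\max_{0\leq\kappa\leq\nu}\kappa\eps/\nu$. Its fibre over a general point of $H^r$ is the dual of the cokernel, which therefore has dimension at most $\max(0,\eps)$.
\end{proof}

\section{The strength of a tuple}\label{sec:strength}

Some of the cones $X_a$ are redundant. We put $d_2:=0$ when $c=1$.

\begin{definition}
A positive integer $a$ is \textbf{admissible} if $a\leq d_1/2$ or $a<d_2$. A \textbf{type} is a sequence $\ba=(a_1\geq\cdots\geq a_r)$ of admissible integers.
\end{definition}

If $a<d_1$ is not admissible, then the elements of $X_a$ have the form $(gh,0,\ldots,0)$ with $\deg h=d_1-a<d_1/2$. Hence $X_a\subseteq X_{d_1-a}$, and $d_1-a$ is admissible. It follows that
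\begin{equation}\label{eq:union}
\sigma_r(\Xred)=\bigcup_{\text{types }\ba}J_\ba,\qquad\text{where }J_\ba:=\overline{X_{a_1}+\ldots+X_{a_r}}.
\end{equation}
The \textit{join} $J_\ba$ is the closure of the image of $(g_i,\bh_i)_i\mapsto\sum_ig_i\bh_i$. Here $g_i\in R_{a_i}$, and $\bh_i$ is the column with entries $h_{k,i}\in R_{d_k-a_i}$ for $d_k>a_i$ and $h_{k,i}=0$ otherwise. In particular $J_\ba$ is irreducible, and $J_{(1,\ldots,1)}=\sigma_r(X_1)$.

Given $(g_i,\bh_i)_i$, put $A:=R/(g_1,\ldots,g_r)$ and consider the linear map
\[
\Theta\colon\bigoplus_{i=1}^rA_{a_i}\to A_\bd,\qquad(u_1,\ldots,u_r)\mapsto\sum_iu_i\bh_i.
\]

\begin{lemma}\label{lem:tangent}
\leavevmode
\begin{enumerate}
\item The codimension of $J_\ba$ does not increase if we replace $\Bbbk$ by $\bbC$, and the equations of $W$ by forms of the same degrees with algebraically independent coefficients.
\item If $\Bbbk=\bbC$, then $\codim J_\ba\geq\dim\coker\Theta$ for general $(g_i,\bh_i)_i$.
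\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $F_j$ be the equations of $W$. The preimage of $J_\ba$ in the space of tuples of forms on $\bbP^N$ has the same codimension as $J_\ba$. It is the closure of the image of the polynomial map $(g_i,\bh_i,\bv_j)\mapsto\sum_ig_i\bh_i+\sum_jF_j\bv_j$. Its dimension is the largest number of algebraically independent coordinate functions of this map. Algebraic independence says that any finitely many monomials in these functions are linearly independent. This is expressed by the nonvanishing of integer polynomials in the coefficients of the $F_j$, so it persists after the replacement.

(2) By generic smoothness, $\codim J_\ba$ is the dimension of the cokernel of the differential $(u_i,\bv_i)_i\mapsto\sum_i(u_i\bh_i+g_i\bv_i)$ at a general point. That cokernel surjects onto $\coker\Theta$.
\end{proof}

\section{Hilbert functions and maximal minors}\label{sec:count}

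Fix a type $\ba$. The obvious lower bound for $\dim\coker\Theta$ is $\dim A_\bd-\sum_i\dim A_{a_i}$; for $c=1$ and $R=\calS$ this is the count of \cite[Section~2]{BBOV}. We improve it using elements of $\ker\Theta$ that come from maximal minors. These are the first syzygies in the Buchsbaum--Rim complex \cite{BR}, but we only need Cramer's rule.

Let $\calB:=\{\alpha\in\bbZ_{\geq0}^r\mid\alpha_j<a_j\text{ for all }j\}$ and write $|\alpha|:=\alpha_1+\ldots+\alpha_r$.

\begin{definition}
The \textbf{pivots} of $\alpha\in\calB$ are defined by $p_0(\alpha):=0$ and
\[
p_k(\alpha):=\min\{j>p_{k-1}(\alpha)\mid0<d_k-a_j\leq\alpha_j\},\qquad k=1,\ldots,c,
\]
where the minimum of the empty set is $\infty$.
\end{definition}

Put $E(\ba):=E_1+\ldots+E_c$, where
\[
E_k:=\sum_{\alpha\in\calB}\theta_{d_k-|\alpha|}\ -\sum_{i:\,a_i<d_k}\ \sum_{\substack{\alpha\in\calB\\p_{k-1}(\alpha)<i\leq p_k(\alpha)}}\theta_{a_i-|\alpha|}.
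\]

\begin{proposition}\label{prop:bound}
We have $\codim J_\ba\geq E(\ba)$.
\end{proposition}
\begin{proof}
The numbers $\theta_j$ depend only on $N$, $r$ and the degrees of the equations of $W$. So by Lemma~\ref{lem:tangent}, it suffices to show that $\dim\coker\Theta\geq E(\ba)$ for general $(g_i,\bh_i)_i$ over $\bbC$.

As $z_1,\ldots,z_r$ is a regular sequence, $R$ is a free module over $\bbC[z_1,\ldots,z_r]$ with $\theta_j$ generators in degree $j$. Hence, for every homogeneous ideal $K\subseteq\bbC[z_1,\ldots,z_r]$,
\begin{equation}\label{eq:free}
\dim(R/KR)_j=\sum_{\alpha:\ z^\alpha\notin\operatorname{in}(K)}\theta_{j-|\alpha|}.
\end{equation}
Here we use the lexicographic order with $z_1>\cdots>z_r$. The general $g_i$ form a regular sequence of the same degrees as the $z_i^{a_i}$, so $\dim A_{d_k}=\sum_{\alpha\in\calB}\theta_{d_k-|\alpha|}$.

Fix $i$ and let $c_i:=\#\{k\mid d_k>a_i\}$. Since $a_1\geq\cdots\geq a_i$, the columns $\bh_1,\ldots,\bh_i$ vanish outside the first $c_i$ rows. Let $K_i\subseteq R$ be the ideal generated by $g_1,\ldots,g_r$ and by the $c_i\times c_i$ minors of the matrix $(h_{k,j})_{k\leq c_i,\,j<i}$. By Cramer's rule, the product of such a minor with $\bh_i$ is an $R$-linear combination of $\bh_1,\ldots,\bh_{i-1}$. Thus $u\bh_i\in\sum_{j<i}A_{a_j}\bh_j$ in $A_\bd$ for all $u\in(K_i)_{a_i}$, and
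\[
\operatorname{rank}\Theta\leq\sum_{i=1}^r\dim(R/K_i)_{a_i}.
\]
By semicontinuity, we may bound each term on the right at the special point
\[
g_j=z_j^{a_j},\qquad h_{k,j}=\lambda_{k,j}z_j^{d_k-a_j}\quad\text{for }d_k>a_j,
\]
where the $\lambda_{k,j}$ are general scalars.

Suppose that $\alpha\in\calB$ has pivots $p_1<\cdots<p_{c_i}<i$, and consider the minor on these columns. In the term of a permutation $\pi$, if that term is nonzero, the variable $z_{p_k}$ has exponent $d_{\pi(k)}-a_{p_k}$. Since $d_1\geq d_2\geq\cdots$, no term has a larger monomial than $\prod_kz_{p_k}^{d_k-a_{p_k}}$. The coefficient of this monomial is a polynomial in the $\lambda_{k,j}$ that contains the term $\prod_k\lambda_{k,p_k}$, so it is nonzero. This monomial is therefore the initial monomial of the minor, and it divides $z^\alpha$. Now \eqref{eq:free} gives
\[
\dim(R/K_i)_{a_i}\leq\sum_{\alpha\in\calB,\ p_{c_i}(\alpha)\geq i}\theta_{a_i-|\alpha|}.
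\]
Finally, $p_{c_i}(\alpha)\geq i$ holds exactly when $p_{k-1}(\alpha)<i\leq p_k(\alpha)$ for some $k$ with $a_i<d_k$, and this $k$ is unique. Summing over $i$ proves the proposition.
\end{proof}

Next we rearrange $E(\ba)$ so that almost all its terms are nonnegative. For $\alpha\in\calB$ with $p_k(\alpha)=\infty$, define the \textit{weight}
\begin{equation}\label{eq:weight}
w_k(\alpha):=\theta_{d_k-|\alpha|}-\sum_{\substack{i>p_{k-1}(\alpha)\\a_i<d_k}}\theta_{1+2\alpha_i-|\alpha|}.
\end{equation}
The sum is empty if $p_{k-1}(\alpha)=\infty$. Let $L$ be the number of pairs $i<j$ with $a_i=a_j>d_1/2$.

\begin{proposition}\label{prop:weights}
We have
\[
E(\ba)=\sum_{k=1}^c\ \sum_{\alpha\in\calB,\ p_k(\alpha)=\infty}w_k(\alpha)\ -\ L.
\]
\end{proposition}
\begin{proof}
Fix $k$ and write $D:=d_k$. A vector $\alpha$ with $p_{k-1}(\alpha)=\infty$ contributes $\theta_{D-|\alpha|}=w_k(\alpha)$ to $E_k$. We group the other vectors by their initial segment $\beta=(\alpha_1,\ldots,\alpha_p)$, where $p=p_{k-1}(\alpha)$. All vectors in $\calB$ that start with $\beta$ have the same pivots $p_0,\ldots,p_{k-1}$. For $k=1$ there is one group and $\beta$ is empty. For $k\geq2$ we have $|\beta|>0$.

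Fix $\beta$. Below, the indices $i,j$ run from $p+1$ to $r$, and sums over $i$ are restricted to $a_i<D$. Put
\[
b_j:=\begin{cases}\min(a_j,D-a_j)&\text{if }a_j<D,\\a_j&\text{otherwise,}\end{cases}
\qquad Q_i:=\prod_{j<i}P_{b_j}\prod_{j>i}P_{a_j}.
\]
For $\alpha$ in the group, $p_k(\alpha)$ is the first index $j$ with $\alpha_j\geq b_j$. So the group contributes to $E_k$ the coefficient of $t^{D-|\beta|}$ in $\Phi\cdot\sum_l\theta_lt^l$, where
\[
\Phi:=\prod_jP_{a_j}-\sum_it^{D-a_i}P_{a_i}Q_i.
\]
We have the telescoping sum $\prod_jP_{a_j}=\prod_jP_{b_j}+\sum_i(P_{a_i}-P_{b_i})Q_i$. We also have $(1-t^{D-a_i})P_{a_i}=(1-t^{D-b_i})P_{b_i}$, because $\{a_i,D-a_i\}=\{b_i,D-b_i\}$. Therefore
\[
\Phi=\prod_jP_{b_j}-\sum_it^{D-b_i}P_{b_i}Q_i.
\]
If $j>i$ and $a_j\neq b_j$, then $D>a_i\geq a_j>D/2$. In that case $b_j\geq b_i$, with equality exactly when $a_i=a_j$, and the lowest term of $P_{a_j}-P_{b_j}$ is $t^{b_j}$. Hence
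\[
\Phi\equiv\Big(1-\sum_it^{D-b_i}\Big)\prod_jP_{b_j}\ -\ \#\{i<j\mid D>a_i=a_j>D/2\}\cdot t^D\pmod{t^{D+1}}.
\]
The last term contributes $-L$ if $k=1$, and nothing if $k\geq2$. Since $t^{D-b_i}P_{b_i}=\sum_{q=0}^{b_i-1}t^q\cdot t^{D-1-2q}$, the first term equals
\[
\sum_{\gamma}t^{|\gamma|}\Big(1-\sum_it^{D-1-2\gamma_i}\Big),
\]
where $\gamma=(\gamma_{p+1},\ldots,\gamma_r)$ ranges over $0\leq\gamma_j<b_j$. The vectors $\alpha=(\beta,\gamma)$ are exactly those in the group with $p_k(\alpha)=\infty$, and each of them contributes $w_k(\alpha)$.
\end{proof}

\begin{example}\label{ex:quintics}
Take $W=\bbP^6$, $\bd=(5,5)$ and $\ba=(4,4,4,4,4)$. Then $\theta_j=j+1$ and $\eps=2$. The uncorrected count is $2\cdot427-5\cdot205=-171$. Here $p_k(\alpha)$ is the position of the $k$-th nonzero entry of $\alpha$. Writing $e_j$ for the unit vectors, the weights are
\[
w_1(0)=-4,\qquad w_2(0)=6,\qquad w_2(e_j)=j,\qquad w_2(2e_j)=4,\qquad w_2(3e_j)=3.
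\]
As $L=10$, we obtain $\codim J_\ba\geq42$.
\end{example}

\section{Proof of the main results}\label{sec:proof}

We call $W=\bbP^3$, $\bd=(4)$, $r=2$ the \textit{exceptional case}. The following inequality is proved in the next section.

\begin{lemma}\label{lem:key}
Let $1\leq r<n$ and suppose that $\eps>0$. Outside the exceptional case, $E(\ba)>\eps$ for every type $\ba\neq(1,\ldots,1)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ci}]
If $d_1\leq3$ and $d_2\leq2$, then $1$ is the only admissible integer and $\Xred=X_1$. So we may assume that $d_1\geq4$ or $d_1=d_2=3$.

Let $r<n$. If $\eps\leq0$, then $\sigma_r(X_1)=R_\bd$ by Proposition~\ref{prop:slice}. Suppose that $\eps>0$. Outside the exceptional case, Proposition~\ref{prop:bound}, Lemma~\ref{lem:key} and Proposition~\ref{prop:slice} give
\[
\codim J_\ba\geq E(\ba)>\eps\geq\codim\sigma_r(X_1)
\]
for all types $\ba\neq(1,\ldots,1)$. We conclude by \eqref{eq:union}.

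In the exceptional case $\eps=1$, so it suffices to show that no join fills $\calS_4$. For any type, the four general forms $g_1,h_{1,1},g_2,h_{1,2}$ are a regular sequence in four variables whose degrees add up to $8$. Their quotient ring has socle degree $4$. Hence $\coker\Theta\neq0$, and Lemma~\ref{lem:tangent} applies.

It remains to treat $W=\bbP^n$ and $r\geq n$. If $r>n$, then $\sigma_r(X_1)=\calS_\bd$. If $r=n$, then the forms $g_i$ in \eqref{eq:decomposition} have a common zero. The $f_k$ lie in the ideal of this point, which is generated by $n$ linear forms. So $\sigma_n(\Xred)=\sigma_n(X_1)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:main} and~\ref{cor:geometric}]
By Theorem~\ref{thm:main}, $\sigma_r(\Xred)$ fills $\calS_\bd$ exactly when $\sigma_r(X_1)$ does. So the general strength equals the general slice rank. The maximal strength lies between the general strength and the maximal slice rank, so it has the same value. In Corollary~\ref{cor:geometric}, the generators of $I_Y$ give a decomposition \eqref{eq:decomposition} of the equations of $X$, of length $n-\dim Y$. As these equations are general, their slice rank is at most $n-\dim Y$.
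\end{proof}

\begin{remark}\label{rmk:sharp}
The exception in Theorem~\ref{thm:main} is the one found in \cite{BO}, where three joins are hypersurfaces. The bound $r<n$ in Theorem~\ref{thm:ci} is also needed. Let $W$ be a smooth plane cubic, $r=1$ and $\bd=(d)$ with $d\geq4$. Then $\dim R_a=3a$ for $a\geq1$, so $X_1$ and $X_2$ are both hypersurfaces in $R_d$. They are distinct, because no three zeros of a general element of $X_2$ are collinear. We have not decided whether the equality of dimensions alone holds for $r=n$ on every complete intersection.
\end{remark}

\section{Proof of the key inequality}\label{sec:key}

We start with some inequalities between the numbers $\theta_j$. We say that $T$ is a \textit{line} or a \textit{conic} when it is the coordinate ring of one.

\begin{lemma}\label{lem:theta}
\leavevmode
\begin{enumerate}
\item We have $\theta_2\geq2\nu-1$, $\theta_3\geq2\nu$ and $\theta_4>2\nu$. Moreover, $\theta_2\geq2\nu$ unless $T$ is a line or a conic.
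\item For $d\geq2$, we have $\theta_d/\nu\leq\theta_{d-1}$.
\item For $d\geq3$, we have $2\theta_d/\nu\leq\theta_{d-1}+1$.
\item For $d\geq4$ and $(\nu,d)\neq(2,4)$, we have $\theta_d/\nu\leq\theta_{d-1}-\theta_2+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first three bounds follow from \eqref{eq:linear}. For $\nu\geq4$, inequality \eqref{eq:series} gives $\theta_2\geq\binom\nu2+2\geq2\nu$. For $\nu=3$ we have $\theta_2=6$ unless $T$ is a conic.

(2) This holds because $T_d=T_1T_{d-1}$.

(3) By \eqref{eq:growth}, we have $2\theta_d/\nu\leq\frac{2(d+\nu-1)}{d\nu}\theta_{d-1}$. The fraction is at most $1$ when $(d-2)(\nu-2)\geq2$. If $\nu=2$, then both sides of (3) equal $d+1$. If $\nu=d=3$, then the fraction is $\frac{10}9$ and $\theta_2\leq6$.

(4) Put $\eta(j):=\theta_j-\theta_{j-1}$. This is the Hilbert function of a ring in $\nu-1$ variables, and it increases weakly. Since $\theta_2=\nu+\eta(2)$, the claim is equivalent to
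\[
\eta(2)+\eta(d)\leq(\nu-1)\big(\eta(3)+\ldots+\eta(d-1)\big).
\]
For $d\geq5$, use $\eta(2)\leq\eta(3)$ and $\eta(d)\leq(\nu-1)\eta(d-1)$. For $d=4$ and $\nu\geq4$, inequality \eqref{eq:growth} gives $\eta(2)+\eta(4)\leq(1+\frac{\nu+2}{4})\eta(3)\leq(\nu-1)\eta(3)$. For $d=4$ and $\nu=3$, we have $\eta(j)=\min(j+1,e)$ for some $2\leq e\leq\infty$, and this function is concave.
\end{proof}

Next we determine which weights with $|\alpha|\geq2$ can be negative.

\begin{lemma}\label{lem:signs}
Let $\alpha\in\calB$ satisfy $|\alpha|\geq2$ and $p_k(\alpha)=\infty$. If $w_k(\alpha)<0$, then $k=1$, $w_1(\alpha)=-1$, and one of the following holds for distinct indices $i,j,l$:
\begin{enumerate}
\item[(A)] $T$ is a line or a conic, $a_i=a_j=d_1/2$ and $\alpha=(d_1/2-1)(e_i+e_j)$;
\item[(B)] $T$ is a line, $d_1=4$, $a_i=a_j=a_l=2$ and $\alpha=e_i+e_j+e_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
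Write $D:=d_k$. Since $p_k(\alpha)=\infty$, every index $i$ in the sum \eqref{eq:weight} satisfies $\alpha_i<\min(a_i,D-a_i)$. In particular $2\alpha_i\leq D-2$. Call such an index \textit{active} if its term is nonzero, that is, if $2\alpha_i\geq|\alpha|-1$. If at most one index is active, then $w_k(\alpha)\geq\theta_{D-|\alpha|}-\theta_{D-1-|\alpha|}\geq0$.

Suppose that $i\neq j$ are active. Then $|\alpha_i-\alpha_j|+\sum_{l\neq i,j}\alpha_l\leq1$. So $\alpha$ is $q(e_i+e_j)$ or $q(e_i+e_j)+e_l$, for some $q\geq1$ and some $l$. A third index can be active only if $\alpha=e_i+e_j+e_l$. This leaves four cases:
\[
\begin{array}{l|l|l}
\alpha&w_k(\alpha)&\text{constraint}\\\hline
q(e_i+e_j)&\theta_{D-2q}-2\nu&D-2q\geq2\\
q(e_i+e_j)+e_l,\ \ l\in\{i,j\}&\theta_{D-2q-1}-\theta_2-1&D-2q-1\geq3\\
q(e_i+e_j)+e_l,\ \ l\text{ not active}&\theta_{D-2q-1}-2&D-2q-1\geq1\\
e_i+e_j+e_l,\ \ \text{three active indices}&\theta_{D-3}-3&D-3\geq1
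\end{array}
\]
By \eqref{eq:linear}, the weights in the second and third rows are nonnegative. By Lemma~\ref{lem:theta}(1), the weight in the first row is negative only if $D-2q=2$ and $T$ is a line or a conic. Then it equals $-1$, and $a_i=a_j=D/2$. The weight in the last row is negative only if $D=4$ and $\nu=2$. Then it equals $-1$, and $a_i=a_j=a_l=2$.

In both negative cases, all nonzero entries of $\alpha$ are at active indices, hence beyond $p_{k-1}(\alpha)$. For $k\geq2$ the entry at $p_{k-1}(\alpha)$ is nonzero, so we must have $k=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Call an index $j$ \textit{high} if $a_j=d_1-1\geq2$, and \textit{middle} if $2\leq a_j\leq d_1-2$. Let $s$ and $s'$ be the numbers of high and middle indices. Then $s+s'\geq1$, and the high indices are $1,\ldots,s$. If $s>0$, then admissibility forces $d_2=d_1\geq3$. If $s'>0$, then $d_1\geq4$. Put
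\[
\Sigma:=\sum_{k=2}^c\theta_{d_k-1},\qquad G:=\Sigma+1-r,\qquad G':=G+\theta_{d_1-1}-\theta_2.
\]

\textit{Step 1: the terms with $|\alpha|\leq1$.}
We evaluate the sum in Proposition~\ref{prop:weights}. The origin contributes $\sum_k\theta_{d_k}-r\nu=\eps$. The unit vectors in $\calB$ are the $e_j$ with $j$ high or middle.

If $j$ is middle, then $p_1(e_j)=\infty$. So $w_1(e_j)=\theta_{d_1-1}-\theta_2-(r-1)$, and $w_k(e_j)=\theta_{d_k-1}$ for $k\geq2$. These weights add up to $G'$.

If $j$ is high, then $p_1(e_j)=j$ and $p_2(e_j)=\infty$. There is no term with $k=1$. We have $w_2(e_j)=\theta_{d_2-1}-(r-j)$, and $w_k(e_j)=\theta_{d_k-1}$ for $k\geq3$. Summing over $j=1,\ldots,s$ gives $sG+\binom s2$.

The pairs of high indices account for $\binom s2$ of the pairs counted by $L$. Let $L'$ be the number of remaining pairs; these consist of middle indices. Then
\begin{equation}\label{eq:total}
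E(\ba)-\eps=sG+s'G'+\rho,\qquad\text{where }\rho:=\sum_k\sum_{\substack{\alpha\in\calB,\ |\alpha|\geq2\\p_k(\alpha)=\infty}}w_k(\alpha)-L'.
\end{equation}

\textit{Step 2: $sG+s'G'>0$.}
The hypothesis $\eps>0$ says that $r<\sum_k\theta_{d_k}/\nu$.

Suppose that $s>0$. Apply Lemma~\ref{lem:theta}(3) to the first two summands, which are equal, and part (2) to the others. This gives $r<\Sigma+1$, so $G>0$.

Suppose that $s'>0$. If $(\nu,d_1)\neq(2,4)$, apply Lemma~\ref{lem:theta}(4) to the first summand and part (2) to the others. This gives $G'>0$. If $(\nu,d_1)=(2,4)$, then $\Sigma=\sum_{k=2}^cd_k$ and $G'=\Sigma+2-r$. For $c\geq2$ we have
\[
r<\frac52+\sum_{k=2}^c\frac{d_k+1}{2}\leq\frac52+\Sigma-\frac{c-1}{2}\leq\Sigma+2.
\]
For $c=1$ we have $r\leq2$, and $r=2$ is the exceptional case. So $G'>0$ in all cases.

\textit{Step 3: the term $\rho$ for $c=1$.}
Here $L'=0$ by admissibility. Suppose that $d_1\neq4$. By Lemma~\ref{lem:signs}, a negative weight is of the form (A), with $d_1\geq6$. It is cancelled by $w_1(e_i+e_j)=\theta_{d_1-2}-2\nu\geq1$. So $\rho\geq0$.

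Suppose that $d_1=4$ and that a negative weight occurs. Then $T$ is a line or a conic, and $\eps>0$ gives $r\leq2$. So $r=s'=2$ and $\rho\geq-1$. The line is the exceptional case. For the conic, $s'G'=2$, so \eqref{eq:total} is positive.

\textit{Step 4: the term $\rho$ for $c\geq2$.}
A pair $i<j$ of middle indices causes a loss of at most $1$ in $\rho$, either through $L'$ or through (A). On the other hand $p_1(e_i+e_j)=\infty$, so $w_k(e_i+e_j)=\theta_{d_k-2}\geq1$ for every $k\geq2$. The term with $k=2$ cancels the loss. So $\rho\geq0$ unless weights of the form (B) occur.

Suppose that they do. Then $\nu=2$, $d_1=4$ and $s'\geq3$, and these weights add up to $-\binom{s'}3$. If $d_2\geq3$, each of them is cancelled by $w_2(e_i+e_j+e_l)=\theta_{d_2-3}\geq1$, and $\rho\geq0$. Otherwise $\bd=(4,2,\ldots,2)$, and $\eps>0$ gives $s'\leq r\leq(3c+1)/2$. Using the terms $w_k(e_i+e_j)$ with $k\geq3$, we get
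\[
\rho\geq(c-2)\binom{s'}2-\binom{s'}3=\binom{s'}2\left(c-2-\frac{s'-2}{3}\right).
\]
For $c\geq3$ this is nonnegative, because $(s'-2)/3\leq(c-1)/2\leq c-2$. For $c=2$ we have $s'=3$, so $\rho\geq-1$ and $s'G'\geq3$.

In every case the right-hand side of \eqref{eq:total} is positive.
\end{proof}

\end{document}
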